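\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{TQFT's and non-abelian surface holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the higher-rank equations for a $2$-dimensional embedded Topological Quantum Field Theory (TQFT) have non-abelian solutions, but only if the rank grows exponentially along the powers of some loop. In bounded rank all holonomy groups are virtually solvable, for any target. In contrast, over any closed hyperbolic surface or $3$-manifold, arbitrary matrices occur as parallel transports along surfaces in a theory with finite-dimensional state spaces. Every state sum on the finite coverings of a hyperbolic surface, with no condition on its weights, is the holonomy of such a theory. For these targets we characterize the holonomies, in genus at least two, of all flat theories of finite rank.
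\end{abstract}

\section{Introduction}

A gerbe with connection attaches a phase to each closed surface in a manifold $M$, as a line bundle with connection does to each loop \cite{Bry}. Picken \cite{Pi} and Bunke, Turner and Willerton \cite{BTW} identified abelian gerbes with connection with certain rank-$1$, $2$-dimensional TQFT's whose manifolds are mapped to $M$. In dimension $1$, raising the rank leads to non-abelian gauge theory. At the end of \cite{Pi}, Picken raised the possibility that the higher-rank equations in dimension $2$ also have non-abelian solutions, and pointed to conjectured links with state-sum models. Our purpose is to decide whether such solutions exist.

The answer depends on whether the rank may vary with the loop. If it is bounded, and in particular if it is a fixed number $n$, every group of parallel transports along surfaces is virtually solvable (Theorem \ref{bounded}). This holds for all targets, with no assumption of flatness, unitarity or semisimplicity. If the rank is only required to be finite for each loop, the picture changes completely. Any state sum on the finite coverings of a closed hyperbolic surface, for instance the Ising model at any temperature, is the holonomy of an embedded TQFT (Theorem \ref{statesum}). Hence every finitely generated subgroup of $GL_n(\C)$ is a holonomy group over that surface, and also over any closed hyperbolic $3$-manifold (Theorem \ref{matrices}). For these targets we determine exactly which functions on closed surfaces of genus at least $2$ are holonomies of flat theories (Theorem \ref{range}).

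Flat theories are Turaev's Homotopy Quantum Field Theories \cite{Tu}. For aspherical targets Turaev described them by crossed Frobenius algebras, and showed that the semisimple ones come from flat abelian gerbes on finite coverings. He also showed that his lattice models, which generalize the triangulation-independent state sums of \cite{FHK}, give nothing more. Smooth theories are treated in \cite{Du,BW}. Attempts to order a matrix-valued $2$-form over a surface tend to become abelian \cite{Te,ADM}, and non-abelian surface transport is usually defined with values in a $2$-group instead \cite{FP,SW}. Our solutions are not semisimple and do not come from a local ordering. Triangulation independence is replaced by the uniqueness of an immersion in its homotopy class.

Section 2 fixes the definitions. Section 3 treats bounded rank, and section 4 constructs the non-abelian solutions. In section 5 we characterize their holonomies, using a method from invariant theory due to Draisma, Gijswijt, Lov\'asz, Regts and Schrijver \cite{DGLRS,Sch}. We end with some comments in section 6.

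\section{Preliminaries}

Let $M$ be a connected smooth manifold, the target. A \emph{loop} is a smooth map $\ell:C\to M$ from an oriented circle, and $\ell^-$ is the same map with $C$ reversed. A \emph{surface} is a smooth map $X:\Sigma\to M$ from a compact oriented surface, which is constant in the normal direction on a collar of the boundary. A homotopy of surfaces is \emph{thin} if its derivative has rank at most $2$. Every homotopy that factors through a manifold of dimension at most $2$ is thin.

The higher-rank equations are not written out in \cite{Pi}. We take them from the framework of \cite{At,PS} on which that article is based, where a boundary determines a vector space and a manifold determines an element of it.

\begin{Def}\label{tqft}
A \emph{finite-rank embedded TQFT} with target $M$, or simply a \emph{theory}, assigns to each loop a finite-dimensional complex vector space $V(\ell)$, with a non-degenerate pairing $V(\ell)\otimes V(\ell^-)\to\C$ that is symmetric in $\ell$ and $\ell^-$, and to each surface a vector
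\[
Z(X)\in\bigotimes_{C\subset\partial\Sigma}V(X|_C),
\]
such that
\begin{itemize}
\item[i)] $V$, the pairings and $Z$ are natural for orientation-preserving diffeomorphisms over $M$,
\item[ii)] $Z(X\sqcup X')=Z(X)\otimes Z(X')$ and $Z(\emptyset)=1$,
\item[iii)] gluing two boundary circles which carry $\ell$ and $\ell^-$ contracts the corresponding factors,
\item[iv)] the cylinder $C\times[0,1]\to C\stackrel{\ell}{\to}M$ gives the identity of $V(\ell)$,
\item[v)] $Z$ is invariant under thin homotopies fixed near the boundary.
\end{itemize}
The theory is \emph{flat} if v) holds for all homotopies fixed near the boundary. It has \emph{bounded rank} if $\sup_\ell\dim V(\ell)<\infty$.
\end{Def}

A surface from $\ell$ to $\ell'$ thus gives a linear map $V(\ell)\to V(\ell')$, its \emph{parallel transport}. A closed surface gives a number, its \emph{holonomy}. In a flat theory $V$ is a flat vector bundle on the space of loops and $Z$ is parallel, so such a theory is automatically smooth in families.

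\begin{Rem}
In rank $1$ the labelled partitions of \cite{Pi} provide trivializations of the lines $V(\ell)$, and the numbers called $Z'$ there compare these trivializations. The axiom of \cite{Pi} for partial gluing along arcs belongs to extended TQFT. It has no counterpart when vector spaces are assigned only to loops, and we do not impose it.
\end{Rem}

Theories can be added, and pulled back along maps of targets. They can also be \emph{transferred} along a finite covering $M'\to M$, by summing $V$ and $Z$ over all lifts to $M'$ \cite{Tu}. We will need the following simple properties, of which c) is a case of Turaev's torus axiom.

\begin{Prop}\label{simple}
Every theory has the following properties.
\begin{itemize}
\item[\rm a)] Closing up a surface $P$ from $\ell$ to $\ell$ gives a surface with holonomy $\Tr Z(P)$.
\item[\rm b)] The spaces assigned to constant loops form a local system of commutative Frobenius algebras on $M$. We denote a fibre by $A$ and its counit by $\varepsilon$.
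\item[\rm c)] $\dim V(\ell)$ is the trace of the monodromy of $\ell$ on $A$.
\item[\rm d)] Let $X$ be closed and connected, and let $X_b$ be its $b$-fold cyclic covering dual to a non-separating simple closed curve $c$. Then there is an endomorphism $T$ of $V(X|_c)$ with $Z(X_b)=\Tr T^b$ for all $b\geq1$.
\end{itemize}
\end{Prop}

\begin{proof}
a) is a case of iii). For b), the constant surfaces at a point form an ordinary $2$-dimensional TQFT, hence a commutative Frobenius algebra. A path gives a transport along the tube $C\times[0,1]\to[0,1]\to M$. By v), this transport depends only on the homotopy class of the path. It preserves the algebra structure, because the surfaces to be compared are homotopic through maps that factor through the path.

For c), cut the torus $C\times S^1\to C\to M$ along each of its two factors, using v) to make $\ell$ constant near a point for the second cut. For d), precompose $X$ with a map homotopic to the identity which collapses a neighbourhood of $c$ onto $c$. This changes each $X_b$ by a thin homotopy. Then let $T$ be the transport along the surface cut open at $c$.
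\end{proof}

\section{Embedded TQFT's of bounded rank}

Transports along surfaces need not be invertible, so we define holonomy groups in a generous way.

\begin{Def}
Consider a family of connected surfaces from a loop $\ell$ to itself. Let $U$ be a subquotient of $V(\ell)$ which their transports preserve and on which they act invertibly. The subgroup of $GL(U)$ that they generate is called a \emph{holonomy group} of the theory.
\end{Def}

For a gerbe these groups are abelian. For the transfer of a gerbe from a finite covering they are virtually abelian.

\begin{Thm}\label{bounded}
For a finite-rank embedded TQFT with any target, exactly one of the following holds:
\begin{itemize}
\item[\rm 1)] $\dim V(\ell)\leq\dim A$ for all $\ell$, and every holonomy group is virtually solvable;
\item[\rm 2)] there is a loop $\ell$ whose $b$-fold coverings $\ell^b$ satisfy
\[
\limsup_{b\to\infty}\,(\dim V(\ell^b))^{1/b}>1.
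\]
\end{itemize}
In particular, the holonomy groups of a theory of constant rank are virtually solvable.
\end{Thm}

\begin{proof}
By Proposition \ref{simple} c), we have 2) if some monodromy on $A$ has an eigenvalue of modulus greater than $1$. Otherwise $\dim V(\ell)\leq n:=\dim A$ for all $\ell$. Assume this, and let a holonomy group be given by surfaces $P_i$ from $\ell$ to $\ell$ and a subquotient $U$.

Call $(\tau_b)_{b\geq1}$ an \emph{$n$-sequence} if $\tau_b=\mu_1^b+\dots+\mu_n^b$ for some $\mu_j\in\C$. By Newton's identities this is equivalent to equations $\tau_b=Q_b(\tau_1,\dots,\tau_n)$, with universal polynomials $Q_b$.

Fix a base point on the domain of $\ell$, and in each $P_i$ choose an embedded arc joining the two base points. The $b$-fold cyclic covering of $P_i$ dual to this arc is a surface from $\ell^b$ to $\ell^b$. The transports along these coverings define a representation $\rho_b$ on $V(\ell^b)$ of the semigroup of non-empty words in the $P_i$.

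When the surface of a word $w$ is closed up, the arcs form a simple closed curve. This curve is non-separating, since it crosses a gluing circle once. The $b$-fold cyclic covering dual to it has holonomy $\Tr\rho_b(w)$. Thus, by Proposition \ref{simple} d),
\begin{equation}\label{twoways}
b\mapsto\Tr\rho_b(w)\quad\text{is an $n$-sequence for every $w$.}
\end{equation}

Let $\mathcal S$ be the Zariski closure of the set of elements $(\rho_1(w),\dots,\rho_n(w),w|_U)$ in
\[
\End V(\ell)\times\dots\times\End V(\ell^n)\times GL(U).
\]
It is a semigroup. For $b\leq n$ let $\tau_b$ be the trace of the $b$-th component, and for $b>n$ put $\tau_b=Q_b(\tau_1,\dots,\tau_n)$. These are regular functions on $\mathcal S$, and on words they equal $\Tr\rho_b$ by (\ref{twoways}). The following closed conditions therefore hold on all of $\mathcal S$:
\begin{itemize}
\item[T1)] $b\mapsto\tau_b(s)$ is an $n$-sequence for each $s$,
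\item[T2)] $a\mapsto\tau_b(s^a)$ is an $n$-sequence for each $s$ and $b$,
\item[T3)] every matrix of the form $(\tau_b(s_is'_j))_{ij}$ has rank at most $n^2$.
\end{itemize}
Moreover, the first component of each $s\in\mathcal S$ induces the last one on $U$.

Choose $s\in\mathcal S$ of least rank on $E=V(\ell)\oplus\dots\oplus V(\ell^n)$. Then $s^2$ has the same rank, so $E=\im s\oplus\ker s$. Extend the elements of $GL(\im s)$ by zero on $\ker s$, and put
\[
K=\mathcal S\cap\big(GL(\im s)\times GL(U)\big).
\]
A non-empty closed subsemigroup of an algebraic group is a subgroup, so $K$ is an algebraic group. Let $e$ be its identity. Since the rank is minimal, $e\mathcal Se\subset K$. Since $e$ acts as the identity on $U$, the image of $K$ in $GL(U)$ contains the holonomy group.

Suppose this group is not virtually solvable. By the Levi decomposition of the identity component of $K$, there is a morphism $\phi:SL_2(\C)\to K$ which acts non-trivially on $U$. Put $s_z=\phi({\rm diag}(z,z^{-1}))$ for real $z\geq1$. The function $\tau_1\circ\phi$ is the character of $SL_2(\C)$ on $eV(\ell)$, which has $U$ as a subquotient. Hence $\tau_1(s_z)\to\infty$ as $z\to\infty$.

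On the other hand, $\tau_b(s_z)$ is a Laurent polynomial $\sum_k c_{bk}z^k$. By T2) for $z=2$, and the linear independence of geometric sequences, the $c_{bk}$ are non-negative integers with $\sum_kc_{bk}\leq n$. By T3), the translates of $\tau_b\circ\phi$ span a representation of $SL_2(\C)$ of dimension at most $n^2$, so $c_{bk}=0$ for $|k|>n^2$. It follows that
\[
|\tau_b(s_z)|\leq nz^{n^2}\quad\text{for all }b.
\]
In a bounded $n$-sequence all the $\mu_j$ have modulus at most $1$. So T1) gives $|\tau_1(s_z)|\leq n$ for every $z$, a contradiction.
\end{proof}

\section{Embedded TQFT's and state sums}

We now show that no restriction on holonomy groups survives in case 2). Let $S$ be a closed oriented hyperbolic surface.

\begin{Def}
A \emph{state-sum model} on $S$ consists of a finite graph $\Gamma$, a map $\Gamma\to S$, an integer $q\geq1$, and for each vertex $v$ a complex function $w_v$ on the labellings of the half-edges at $v$ by $\{1,\dots,q\}$. For a finite covering $p:\Sigma\to S$, the graph $\Gamma_p=\Sigma\times_S\Gamma$ covers $\Gamma$ and inherits its weights. The \emph{state sum} of $p$ is
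\begin{equation}\label{sum}
\langle p\rangle=\sum_\sigma\prod_{v\in\Gamma_p}w_v(\sigma),
\end{equation}
where $\sigma$ runs over the labellings of the edges of $\Gamma_p$.
\end{Def}

The weights are not required to satisfy any equation. Thus $\Gamma$ may be the trivalent graph of a partition, with an arbitrary tensor at each vertex. The Ising and Potts models on a cell decomposition are obtained by placing a Kronecker delta at each site and a bivalent vertex on each bond.

\begin{Thm}\label{statesum}
Every state-sum model on $S$ gives rise to a flat, finite-rank embedded TQFT with target $S$ such that, for closed connected $X$ of genus at least $2$,
\[
Z(X)=\begin{cases}\langle p\rangle&\text{if $X$ is homotopic to an orientation-preserving covering $p$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{Thm}

The proof is deferred until after two Lemmas. We prove these for a general closed, negatively curved target $M$, since they will be used again in section 5.

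Recall that such an $M$ is aspherical and that $G=\pi_1(M)$ is torsion-free. Each $g\neq1$ lies in a unique maximal cyclic subgroup, which is its centralizer and is malnormal. Call a loop \emph{null} if it is null-homotopic, and \emph{essential} otherwise. Each essential loop is homotopic to a unique closed geodesic.

Let $\mathcal C$ contain one constant-speed parametrization $\gamma:\R/\Z\to M$ of each unoriented closed geodesic, primitive or not. We write $L(\gamma)$, or $L(g)$, for its length, $k(\gamma)$ for its multiplicity, and $L_0>0$ for the least length. The fundamental group of the space of loops, based at $\gamma$, is the centralizer of $\gamma$. It is generated by the path $t\mapsto\gamma(\,\cdot+t)$, $0\leq t\leq1/k(\gamma)$.

A \emph{block} is a connected surface $P:\Sigma\to M$ with $\chi(\Sigma)<0$, together with a parametrization of each boundary circle by $\R/\Z$, under which $P$ restricts to some $\gamma\in\mathcal C$. A circle is \emph{outgoing} if its parametrization agrees with the boundary orientation, and \emph{incoming} otherwise. Closed blocks are allowed. A surface is \emph{compressible} if it restricts to a null loop on some non-contractible simple closed curve.

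\begin{Def}
A \emph{block system} consists of representations $N(\gamma)$ of $\Z/k(\gamma)$, with $\dim N(\gamma)\leq e^{cL(\gamma)}$ for some constant $c$, and of tensors
\[
\Psi(P)\in\bigotimes_{\rm outgoing}N(\gamma)\otimes\bigotimes_{\rm incoming}N(\gamma)^*
\]
for all blocks $P$, such that
\begin{itemize}
\item[S1)] $\Psi$ is natural for orientation-preserving diffeomorphisms of blocks and invariant under homotopy rel boundary, and rotating a parametrization through $1/k(\gamma)$ acts on the corresponding factor by the generator of $\Z/k(\gamma)$,
\item[S2)] gluing an outgoing to an incoming copy of $\gamma$, on one block or on two, corresponds to contraction,
\item[S3)] $\Psi(P)=0$ if $P$ is compressible.
\end{itemize}
\end{Def}

A block system says nothing about spheres, discs, annuli or tori. The main obstacle to extending it to a theory is Proposition \ref{simple} c): the dimensions of the state spaces must form a character of $G$. We will overcome this by enlarging the spaces $N(\gamma)$.

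Call a representation $\rho:G\to GL_m(\Z)$, with $m\geq2$, \emph{expanding} if there is $a>0$ such that, for all $g\neq1$, the two eigenvalues of $\rho(g)$ of largest modulus satisfy
\[
|\lambda_1(g)|\geq e^{aL(g)}|\lambda_2(g)|.
\]
This condition does not depend on the metric.

\begin{Prop}\label{expanding}
An expanding representation exists if $M=S$, and more generally whenever $G$ acts properly and cocompactly on a {\rm CAT(0)} cube complex. In particular one exists for every closed hyperbolic $3$-manifold.
\end{Prop}

\begin{proof}
The case of $S$ is elementary. The reflection group of the hyperbolic triangle with angles $\pi/2,\pi/4,\pi/6$ preserves a lattice in $\R^{2,1}$, because simple roots of squared lengths $2,1,3$ give an integral Cartan matrix. The function $x^6+x^{-6}$ exhibits the genus $2$ curve $y^2=x^6-1$ as a covering of the $(2,4,6)$ orbifold, and $S$ covers this curve topologically. So $S$ has a hyperbolic metric whose holonomy is integral, with eigenvalues $e^{L(g)},1,e^{-L(g)}$.

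In the general case, a finite-index subgroup $G_0$ of $G$ is a quasiconvex subgroup of a right-angled Coxeter group \cite{Ag,HW}. We may take $G_0$ to be normal. By \cite[Theorem 1.5 and the discussion following it]{DFWZ}, it has a representation in some $GL_m(\Z)$ for which the ratio of the two largest singular values grows at least exponentially with word length. Applying this to the powers of an element shows that the representation is expanding. Its tensor induction to $G$ is integral, and restricts on $G_0$ to a tensor product of conjugates of it. Since $g^{[G:G_0]}\in G_0$ for all $g$, the tensor induction is expanding. Finally, closed hyperbolic $3$-manifold groups have the required action by \cite{KM,BeW}.
\end{proof}

\begin{Lem}\label{count}
Suppose $G$ has an expanding representation, and let $c>0$. Then there are a finite-dimensional representation $W$ of $G$ with an invariant non-degenerate symmetric form, and a covering space $\widehat M\to M$, such that
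\begin{itemize}
\item[\rm a)] a loop in the class of $g\neq1$ has exactly $d(g):=2+\Tr(g|W)$ lifts to $\widehat M$,
\item[\rm b)] for $\gamma\in\mathcal C$, the rotation group $\Z/k(\gamma)$ has at least $e^{cL(\gamma)}$ free orbits on the lifts of $\gamma$.
\end{itemize}
\end{Lem}

\begin{proof}
For $g\neq1$ the eigenvalue $\lambda_1$ is real, and the ratios $z_i=\lambda_i/\lambda_1$, $i\geq2$, satisfy $|z_i|\leq e^{-aL_0}<1$. In terms of the complete symmetric polynomials $h_j$,
\[
\Tr\Sym^\nu\rho(g)=\lambda_1^\nu\sum_{j=0}^\nu h_j(z_2,\dots,z_m).
\]
As $\nu\to\infty$ the sum converges, uniformly in $g$, to $\prod_i(1-z_i)^{-1}$. This limit is real and lies between $2^{1-m}$ and $(1-e^{-aL_0})^{1-m}$.

Take $W=\Sym^\nu\rho\oplus(\Sym^\nu\rho)^*$, with $\nu$ large and even, and put
\[
\Lambda(g)=\max(|\lambda_1(g)|,|\lambda_1(g^{-1})|)^\nu.
\]
Then $\Lambda(g^j)=\Lambda(g)^j$ and $\Lambda(g)\geq e^{a\nu L(g)/2}$. There is a constant $K$, independent of $g$ and of large even $\nu$, such that
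\[
K^{-1}\Lambda(g)\leq d(g)\leq K\Lambda(g).
\]

For a generator $u$ of a maximal cyclic subgroup, define numbers $r_k(u)$ by
\[
\sum_{j\mid k}j\,r_j(u)=d(u^k).
\]
We have $d(u^k)=\Tr D^k$ for an integer matrix $D$, and therefore
\[
\det(1-tD)=\prod_{k\geq1}(1-t^k)^{r_k(u)}.
\]
Comparing coefficients shows inductively that the $r_k(u)$ are integers. By M\"obius inversion, for $\nu$ large,
\[
k\,r_k(u)\geq d(u^k)-\sum_{j<k}d(u^j)\geq\Lambda(u)^k\Big(\frac1K-\frac{K}{\Lambda(u)-1}\Big)\geq\frac{e^{a\nu L(u^k)/2}}{2K}.
\]
Since $L(u^k)\geq kL_0$, a single large $\nu$ gives $r_k(u)\geq e^{cL(u^k)}$ for all $u$ and $k$.

Choose one $u$ for each conjugacy class of maximal cyclic subgroups. Let $\widehat M$ be the disjoint union, over these $u$ and all $j\geq1$, of $r_j(u)$ copies of the covering with fundamental group $\langle u^j\rangle$. By malnormality, an essential loop lifts to this last covering only if its class is $u^{\pm k}$ with $j\mid k$. It then has $j$ lifts, and for a geodesic these are permuted cyclically by rotation. This gives a) and b).
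\end{proof}

\begin{Lem}\label{extension}
Suppose $G$ has an expanding representation. Then every block system extends to a flat, finite-rank embedded TQFT, in the sense that $N(\gamma)$ is a direct summand of $V(\gamma)$ and, for every block, $Z(P)$ is $\Psi(P)$ extended by zero.
\end{Lem}

\begin{proof}
Take $W$ and $\widehat M$ from Lemma \ref{count}, for the constant $c$ of the block system. Define a commutative Frobenius algebra with $G$-action by
\[
A=\C1\oplus W\oplus\C x,\qquad ww'=(w,w')x,\qquad xW=0,\qquad x^2=0,
\]
where $\varepsilon$ takes the coefficient of $x$. Let $(e_i)$ and $(e^i)$ be dual bases of $A$. For $g\in G$ we have
\begin{equation}\label{handle}
\sum_ie_i\,g(e^i)=\Tr(g|A)\,x=d(g)\,x.
\end{equation}
Indeed, pairing the left side with $a\in A$ gives the trace of $a'\mapsto a\,g(a')$, and this map is nilpotent for $a\in W\oplus\C x$.

For a null loop $\ell$, let $V(\ell)$ be the space of flat sections along $\ell$ of the local system with fibre $A$, paired by $\varepsilon(aa')$. For an essential loop, let $V(\ell)$ have as basis the lifts of $\ell$ to $\widehat M$. The loops $\ell$ and $\ell^-$ have the same lifts, and we declare the two bases to be dual. These spaces are natural in $\ell$ and form a flat bundle on the space of loops. By Lemma \ref{count} b), $V(\gamma)$ contains $\dim N(\gamma)$ copies of the regular representation of $\Z/k(\gamma)$, so it has $N(\gamma)$ as an equivariant summand. Extending $\Psi$ by zero, we may assume $N(\gamma)=V(\gamma)$.

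We now define $Z$ on a connected surface $X$. Call $X$ \emph{null} if it is trivial on fundamental groups. Then the local system is trivial over $X$, and we use the ordinary TQFT of $A$. Explicitly, if $X$ has genus $h$,
\begin{equation}\label{null}
\big(Z(X),a_1\otimes\dots\otimes a_j\big)=\varepsilon\big((d(1)x)^h\,a_1\cdots a_j\big).
\end{equation}
If $X$ is not null, cap its $j$ null boundary circles with discs to obtain a surface $X^c$. This is unique up to homotopy, as $\pi_2(M)=0$. Put
\begin{equation}\label{cap}
Z(X)=Z(X^c)\otimes x^{\otimes j}.
\end{equation}
The surface $X^c$ has essential boundary and is neither a sphere nor a disc. There are two possibilities.

If $X^c$ is an annulus or a torus, let $Z(X^c)$ be the sum, over its lifts to $\widehat M$, of the tensor product of their boundary loops. Thus an annulus gives the transport of the flat bundle $V$. A torus has cyclic image $\langle g\rangle\subset G$ and gives $d(g)$.

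If $\chi(X^c)<0$, choose for each boundary circle a parametrization and a homotopy to some $\gamma\in\mathcal C$. This deforms $X^c$ into a block $P$, and we define $Z(X^c)$ by transporting $\Psi(P)$ back. By the description of the fundamental group of the space of loops, any two choices differ by a continuous deformation and by rotations through multiples of $1/k(\gamma)$. So $Z(X^c)$ is well defined, by S1).

Properties i), ii) and iv) of Definition \ref{tqft}, and homotopy invariance, hold by construction. For iii), let a connected surface $X'$ be obtained by gluing two boundary circles, which lie on one or two connected pieces.

\emph{The circles are essential.} Gluing commutes with capping, so we may assume that all boundary circles are essential. Gluing an annulus to another piece acts by transport, as required. Gluing the two ends of an annulus gives the trace of its transport, which counts the lifts of the resulting torus. In the remaining cases all pieces have $\chi<0$, and we apply S2), making the same choices on both circles.

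\emph{The circles lie on null pieces.} If $X'$ is null, we use the gluing law of the ordinary TQFT. Otherwise there is a single piece, say of genus $h$, and the new handle has monodromy $g\neq1$. By (\ref{handle}), contraction inserts $d(g)x$ in (\ref{null}). For $h=0$ the result is $d(g)$ times a tensor power of $x$. This is correct, since $(X')^c$ is a torus with image $\langle g\rangle$. For $h>0$ the result is $0$. This is correct by S3), since $(X')^c$ is compressible and of genus at least $2$.

\emph{One circle lies on a null piece of genus $h$, the other on a non-null piece $X$.} By (\ref{cap}), contraction inserts $x$ in (\ref{null}). For $h=0$ this puts $x$ on every remaining circle of the null piece, in agreement with $(X')^c\simeq X^c$. For $h>0$ it gives $0$, and $(X')^c$ is compressible with $\chi<0$.

\emph{The circles are null and lie on non-null pieces.} Contraction gives the factor $\varepsilon(x^2)=0$. The surface $(X')^c$ is obtained by attaching a tube to the capped pieces, each of which has $\chi\leq0$. So it has $\chi<0$, and the gluing circle is non-contractible in it. It is therefore compressible, and $Z(X')=0$ by S3).
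\end{proof}

\begin{proof}[Proof of Theorem \ref{statesum}]
The state sums are unchanged by a homotopy of $\Gamma\to S$, and by subdividing edges with Kronecker deltas as weights. There are only countably many closed geodesics. We may therefore assume that no vertex lies on one, and that the edges are geodesic segments. Every $\gamma\in\mathcal C$ then crosses the edges transversally.

Let $E(\gamma)=(\R/\Z)\times_S\Gamma$ be the set of crossings. The lifts of the edges to the hyperbolic plane form a locally finite, invariant family of segments. A unit segment of a lift of $\gamma$ meets boundedly many of them, each at most once, so $|E(\gamma)|\leq\kappa L(\gamma)$ for a constant $\kappa$. Let $N(\gamma)$ have as basis the labellings of $E(\gamma)$ by $\{1,\dots,q\}$, with $\Z/k(\gamma)$ acting by rotation. Its dimension is at most $q^{\kappa L(\gamma)}$.

Call a block $P:\Sigma\to S$ \emph{immersible} if it is homotopic rel boundary to an orientation-preserving immersion $p$. Then $\Gamma_p=\Sigma\times_S\Gamma$ is a graph with a loose end at each crossing on the boundary. Let $\Psi(P)$ be the tensor whose components are the sums (\ref{sum}) with prescribed labels on the loose ends. For all other blocks put $\Psi(P)=0$.

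To see that this is well defined, pull back the metric by $p$. This makes $\Sigma$ a hyperbolic surface with geodesic boundary. Hence $p$ is injective on fundamental groups, and lifts to an isometry onto the convex core of the covering of $S$ associated with $P_*\pi_1(\Sigma)$. Two choices of $p$ therefore differ by a diffeomorphism of $\Sigma$ which fixes the boundary, and they give the same tensor. Property S1) is now clear, and S3) follows from the injectivity.

For S2), let $P'$ be obtained by gluing along a circle $C$ carrying $\gamma$. Suppose the pieces are immersible. Their immersions are local isometries which send the two sides of $C$ to opposite sides of $\gamma$, so they fit together to an immersion. Summing over the labels on $E(\gamma)$ then gives $\Psi(P')$.

It remains to show that the pieces are immersible whenever $P'$ is homotopic to an immersion $p$ as above. Since the pieces have $\chi<0$, the circle $C$ is non-contractible and not parallel to the boundary. It is therefore isotopic to an interior simple closed geodesic. After composing $p$ with an isotopy, we have $p|_C=\gamma$. The homotopy from $P'$ to $p$ now restricts on $C$ to a closed path at $\gamma$ in the space of loops. This path is homotopic to a rotation through a multiple of $1/k(\gamma)$, and can be cancelled by a further isotopy which rotates $C$. We may thus take the homotopy to be fixed on $C$, and cutting along $C$ shows that the pieces are immersible.

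We have constructed a block system. Proposition \ref{expanding} and Lemma \ref{extension} complete the proof.
\end{proof}

We can now exhibit the non-abelian solutions.

\begin{Thm}\label{matrices}
Let $H_1,\dots,H_r$ be arbitrary complex $n\times n$ matrices.
\begin{itemize}
\item[\rm a)] There are a flat, finite-rank embedded TQFT with target $S$, a loop $\gamma$, and connected surfaces $P_1,\dots,P_r$ of positive genus from $\gamma$ to $\gamma$, with $Z(P_m)=H_m\oplus0$. In particular, closing up a word in the $P_m$ gives a surface whose holonomy is the trace of that word in the $H_m$.
\item[\rm b)] Let $M$ be a closed hyperbolic $3$-manifold, or more generally any manifold with a finite covering that retracts, up to homotopy, onto a closed oriented hyperbolic surface. Then there is a flat, finite-rank embedded TQFT with target $M$ in which $H_1,\dots,H_r$ are the restrictions, to an invariant subspace, of transports along connected surfaces of positive genus.
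\item[\rm c)] For $M$ as in {\rm b)}, every finitely generated subgroup of $GL_n(\C)$ is a holonomy group. There are theories whose holonomy in genus at least $2$ differs from that of every theory of bounded rank, and so from that of every gerbe transferred from a finite covering.
\end{itemize}
\end{Thm}

\begin{proof}
a) Let $\gamma$ be a non-separating simple closed geodesic. Choose piecewise geodesic loops $\delta$ and $\beta$ at a point $v$ off $\gamma$, such that $\delta$ crosses $\gamma$ once, $\beta$ misses $\gamma$, and $\gamma,\delta,\beta$ are part of a basis of $H_1(S;\Z)$. Let $\Gamma$ be the wedge of $\delta$ and $\beta$, and let $q=\max(n,2r)$. Given $q\times q$ matrices $B_1,\dots,B_q$, define the weight at $v$ as follows. It vanishes unless the two half-edges of $\beta$ have the same label $j$, and it is then the entry of $B_j$ indexed by the two labels on $\delta$.

Choose a homomorphism $H_1(S;\Z)\to\Z$ with value $1$ on $\beta$ and $0$ on $\gamma$ and $\delta$. Let $P_m$ be the corresponding $m$-fold cyclic covering of $S$, cut along one lift of $\gamma$. It is connected, as a lift of $\delta$ crosses that curve once. The preimage of $\beta$ is a single circle through all $m$ lifts of $v$, so it carries a single label $j$. One lift of $\delta$ has been cut, and the other $m-1$ are closed. Orienting $\delta$ suitably, we get
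\[
\Psi(P_m)=\sum_j(\Tr B_j)^{m-1}B_j\qquad\text{on }N(\gamma)=\C^q.
\]

Enlarge the $H_m$ by zeros to $q\times q$ matrices. Put $t_j=j$ for $j\leq r$ and $t_j=0$ for $j>2r$. By Newton's identities we can choose $t_{r+1},\dots,t_{2r}$ so that $\sum_jt_j^m=\Tr H_m$ for $m\leq r$. Inverting a Vandermonde matrix gives traceless matrices $B_1^0,\dots,B_r^0$ such that $\sum_{j\leq r}j^{m-1}B_j^0$ is the traceless part of $H_m$ for $m\leq r$. Set $B_j^0=0$ for $j>r$, and $B_j=(t_j/q)I+B_j^0$. Then $\Psi(P_m)=H_m$, and Lemma \ref{extension} gives a).

b) Let $\pi:M'\to M$ be the finite covering, with maps $i:S\to M'$ and $f:M'\to S$ such that $fi\simeq{\rm id}$. Pull back the theory of a) along $f$ and transfer it to $M$. The space assigned to $\pi i\gamma$ has a summand $V(fi\gamma)\cong V(\gamma)$, belonging to the lift $i\gamma$. The only lift of $\pi iP_m$ which starts at $i\gamma$ is $iP_m$. So this summand is invariant, and the transport acts on it as $Z(P_m)$.

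A closed hyperbolic $3$-manifold group contains a quasi-Fuchsian, hence quasiconvex, closed surface subgroup \cite{KM}, and it is virtually compact special \cite{Ag}. In a hyperbolic, virtually compact special group, each quasiconvex subgroup has a finite-index subgroup which is a retract of a finite-index subgroup of the whole group \cite{HW}. As the spaces are aspherical, this provides $M'$, $i$ and $f$.

c) The first statement follows from b). For the second, let $H_1,H_2$ generate $SL_2(\Z)$, and suppose another theory has the same holonomy in genus at least $2$. Then all non-empty words in the two surfaces have the same traces in both theories. The two representations of the free algebra therefore have the same composition factors, apart from those on which both generators vanish. In particular $SL_2(\Z)$, acting irreducibly on $\C^2$, is a holonomy group of the other theory. By Theorem \ref{bounded}, that theory has unbounded rank.
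\end{proof}

\section{Embedded TQFT's and closed surfaces}

Wilson loops of rank $n$ are characterized by the Mandelstam identities, which express the vanishing of an antisymmetrizer on $n+1$ indices \cite{Gi}. The corresponding notion for TQFT's is studied in \cite{IKO} under the name of pseudocharacter. We now obtain such a characterization for surfaces in a closed, negatively curved manifold $M$.

Consider functions $\Phi$ on closed connected surfaces of genus at least $2$ which are invariant under homotopy and orientation-preserving diffeomorphism. We extend them multiplicatively to disjoint unions. The basic abelian examples are
\begin{equation}\label{gerbe}
\Phi_1(X)=\sum_{\tilde X:\Sigma\to M'}t(\tilde X)^{\chi(\Sigma)/2}\,\big\langle\theta,\tilde X_*[\Sigma]\big\rangle .
\end{equation}
Here $M'\to M$ is a finite covering, possibly disconnected or empty, and the sum is over the lifts of $X$. The function $t:M'\to\C^\times$ is locally constant, and $\theta\in H^2(M';\C^\times)$ is the class of a flat gerbe.

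\begin{Def}
Let $Y$ be a disjoint union of blocks whose boundary consists of $n+1$ outgoing and $n+1$ incoming copies of $\gamma\in\mathcal C$. For a permutation $\sigma$ of $n+1$ letters, let $Y_\sigma$ be obtained by gluing the $i$-th outgoing circle to the $\sigma(i)$-th incoming one. We say that $\Phi$ satisfies the \emph{Mandelstam identities of order $n$ at $\gamma$} if, for every such $Y$,
\[
\sum_\sigma{\rm sgn}(\sigma)\,\Phi(Y_\sigma)=0 .
\]
\end{Def}

\begin{Thm}\label{range}
Let $M$ be a closed hyperbolic surface or $3$-manifold, or any closed, negatively curved manifold whose fundamental group has an expanding representation. Then $\Phi$ is the holonomy, in genus at least $2$, of a flat, finite-rank embedded TQFT if and only if $\Phi=\Phi_1+\Phi_0$ on connected surfaces, where
\begin{itemize}
\item[\rm 1)] $\Phi_1$ has the form {\rm(\ref{gerbe})},
\item[\rm 2)] $\Phi_0$ vanishes on compressible surfaces,
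\item[\rm 3)] for some constant $c$ and all $\gamma\in\mathcal C$, the function $\Phi_0$ satisfies the Mandelstam identities of some order $n(\gamma)\leq e^{cL(\gamma)}$ at $\gamma$.
\end{itemize}
The functions $\Phi_1$ and $\Phi_0$ are determined by $\Phi$.
\end{Thm}

\begin{proof}
Suppose first that a flat theory is given. An element of $A$ can be inserted at a point of a surface, by making the map constant nearby, removing a disc and contracting. By homotopy invariance, an insertion may be moved along a path if the element is transported with it, and two insertions multiply when they meet.

Write $A=A_1\times A_0$, where $A_1$ is the product of the $1$-dimensional local factors. This splitting is invariant under monodromy, so inserting the two idempotents splits the theory as $Z_1\oplus Z_0$. The primitive idempotents of $A_1$ form a finite covering $M'$, and $Z_1$ is the transfer of a rank-$1$ theory on $M'$. Its holonomy has the form (\ref{gerbe}). This is Turaev's classification of semisimple theories \cite{Tu}.

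Let $\Phi_0$ be the holonomy of $Z_0$. It satisfies the Mandelstam identities with $n(\gamma)$ equal to the dimension of its state space at $\gamma$, since the antisymmetrizer on $n(\gamma)+1$ copies of that space vanishes. The class of $\gamma$ has a representative of word length $O(L(\gamma))$. So Proposition \ref{simple} c) gives the bound in 3).

For 2), let $(e_i)$, $(e^i)$ be dual bases of $A_0$, and put $h_g=\sum_ie_i\,g(e^i)$ for an automorphism $g$. If $a$ lies in the radical, then $a'\mapsto a\,g(a')$ is nilpotent, so $\varepsilon(ah_g)=0$. By non-degeneracy, $h_g$ annihilates the radical. It then lies in the radical, because no local factor of $A_0$ is a field. Hence $h_gh_{g'}=0$ for all $g,g'$.

Now suppose a closed surface has two disjoint simple closed curves with null images and connected complement. Cut along both curves and cap the new circles. This replaces each curve by an insertion of $\sum_ie_i\otimes e^i$ at a pair of points of a connected surface. Bringing the four points together gives some $h_gh_{g'}$, so $Z_0$ vanishes on this surface.

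Let $X:\Sigma\to M$ be compressible along a curve $C$, and of genus at least $2$. Each component of $\Sigma\setminus C$ has positive genus. So there is a class in $H^1(\Sigma;\Z)$ which vanishes on $C$ and restricts to a primitive class on each component. Being primitive, it is dual to a non-separating simple closed curve. In the $b$-fold cyclic covering $X_b$ the curve $C$ has $b$ lifts, and each component of its complement has connected preimage. For $b\geq3$ any two of the lifts have connected complement, so $Z_0(X_b)=0$. The endomorphism $T$ of Proposition \ref{simple} d) is therefore nilpotent, and $Z_0(X)=\Tr T=0$. This proves 2).

For uniqueness, let $X^{(j)}$ be $X$ with $j$ constant handles attached. The sequence $\Phi_1(X^{(j)})$ is a linear combination of geometric sequences with non-zero ratios. It equals $\Phi(X^{(j)})$ for $j\geq1$, and these terms determine the term $j=0$.

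Conversely, suppose that 1), 2) and 3) hold. The function $\Phi_1$ is the holonomy of a flat theory \cite{Tu}. By Lemma \ref{extension}, it suffices to find a block system with the values $\Phi_0$ on closed blocks. Here we adapt the argument of \cite{DGLRS,Sch}. Put
\[
N(\gamma)=\C^{n(\gamma)}\otimes\C[\Z/k(\gamma)]=\bigoplus_\omega N(\gamma,\omega),
\]
where $\omega$ runs over the characters of $\Z/k(\gamma)$. The dimensions grow at most exponentially, since $k(\gamma)\leq L(\gamma)/L_0$.

Up to diffeomorphism and homotopy rel boundary, there are countably many blocks with numbered boundary circles. Introduce an indeterminate tensor $\Psi(P)$ for each of them, and let $R$ be the polynomial ring in all their components. We must solve S1), S2), S3), and $\Psi(P)=\Phi_0(P)$ for closed $P$. Each equation says that some polynomial tensor $E$ vanishes, and each $E$ is equivariant for $\prod_{\gamma,\omega}GL(N(\gamma,\omega))$.

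A \emph{diagram} $D$ is a finite list of blocks, with a matching of all outgoing circles to all incoming ones, respecting $\gamma$, and an element of $\Z/k(\gamma)$ on each matched pair. Rotating the outgoing circles by these elements and gluing gives a closed surface $|D|$. The corresponding contraction is a polynomial $\Psi(D)\in R$. We claim that
\[
\lambda(\Psi(D))=\Phi_0(|D|)
\]
defines a linear form $\lambda$ on the span of these polynomials.

To check this, separate a linear relation by multidegree, so that all its diagrams have the same list of blocks. Permuting equal entries of the list does not change $|D|$. So by polarization we may treat the entries as independent tensors. Next take the Fourier transform in the rotation on each matched pair. Each pair then carries a character $\omega$, and the contraction takes place in $N(\gamma,\omega)$, which has dimension $n(\gamma)$. By the second fundamental theorem of invariant theory for general linear groups \cite{GW}, the relations between these contractions are spanned by antisymmetrizations over $n(\gamma)+1$ pairs of the same type $(\gamma,\omega)$. Undo the Fourier transform, glue all the other pairs, and absorb the remaining rotations in the outgoing parametrizations. The value of $\Phi_0$ on such an antisymmetrization then becomes a linear combination of Mandelstam sums, which vanish by 3). This proves the claim.

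Suppose the equations generate the unit ideal, so that $1=\sum_i(E_i,F_i)$ for finitely many of them and some polynomial tensors $F_i$. Averaging over the unitary groups of the finitely many spaces $N(\gamma,\omega)$ involved, we may take the $F_i$ to be equivariant. By the first fundamental theorem \cite{GW}, each $(E_i,F_i)$ is then a linear combination of complete contractions of $E_i$ with tensors $\Psi(P)$ and rotations.

The form $\lambda$ vanishes on each of these contractions. For S1) and S2) it is a difference of two diagrams with the same glued surface. For S3) the glued surface has a compressible component, because the fundamental group of a block injects into that of the component containing it. For the equations on closed blocks we use multiplicativity. Thus $\lambda(1)=0$, whereas the empty diagram gives $\lambda(1)=1$.

The equations therefore lie in a maximal ideal of $R$. Its residue field has at most countable dimension over $\C$, so it equals $\C$. This gives the required block system.
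\end{proof}

\section{Comments}

The usual argument for commutativity in two dimensions shrinks two regions of a surface and moves one around the other. Here it survives in the commutativity of $A$. It does not reach the surfaces $P_m$ of Theorem \ref{matrices}, which are injective on fundamental groups and cannot be shrunk. Their non-commutativity is not inherited from the flat bundle with fibre $A$ either, since that bundle depends on $q$ but not on the weights.

Theorem \ref{bounded} shows why the solutions must look as they do. If $\pi_1(M)$ is finite, or if the monodromy on $A$ is unitary, we are in case 1). A non-abelian free holonomy group thus requires an infinite fundamental group, non-unitary monodromy and exponential growth of the rank.

Bounded rank does not by itself force a theory to come from a gerbe. For $q=1$ the proof of Lemma \ref{extension} also works with $W=0$, $r_1(u)=2$ and $r_k(u)=0$ for $k>1$. Taking all weights equal to $1$ gives a theory of constant rank $2$, whose holonomy in genus at least $2$ is $1$ on orientation-preserving coverings of $S$ and $0$ on all other homotopy classes. We have not determined all holonomies of bounded rank, nor extended Theorem \ref{range} to theories with curvature.

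\end{document}
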